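\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BW}{\mathrm{BW}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bfseries Optimal Repair of $(n,n-r,\ell)$ MDS Array Codes\\[0.3em]
with Fixed Sub-Packetization\par}
\end{center}
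\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study linear exact repair of $(n,n-r,\ell)$ MDS array codes when the
sub-packetization $\ell$ is fixed, the redundancy $r$ is arbitrary, and the
field may be chosen freely. Suppose first that each helper may send at most
$b<\ell$ symbols. We prove that the maximum code length is
$\Theta_\ell(r^{b+1})$, so that the exponent in the upper bound of Rawat, Tamo,
Guruswami and Efremenko is tight for every $\ell$ and $b$. For $b=\ell-1$ the
maximum is exactly $\binom{r\ell}{\ell}$. In particular, codes of
sub-packetization two with one symbol per helper exist up to length $r(2r-1)$
and no further. Suppose next that only the total download is counted. We prove
that the optimal worst-case repair bandwidth of long codes is
$n+\Theta_\ell(n/r^2)$. The constructions come from linear sections of Segre
varieties, from polynomial set systems, and from configurations of points and
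lines in the plane.
\end{abstract}

\tableofcontents

\section{Introduction}

A storage system protected by a \emph{maximum-distance-separable (MDS) array
code} keeps $\ell$ field symbols on each of $n$ nodes and survives the loss of
any $r$ nodes. Most of the time only one node is lost. The number of symbols
that the other nodes, called \emph{helpers}, must send to rebuild it is the
\emph{repair bandwidth}.

The cut-set bound of \cite{DGWWR} says that this number is at least
$(n-1)\ell/r$. For fixed $r$, linear codes can meet the bound only if the
\emph{sub-packetization} $\ell$ is exponential in $n$ \cite{AG}. One therefore
wants to know what is possible when $\ell$ is a small constant. The trade-off
among bandwidth, sub-packetization and field size is Open Problem~9 of the
survey \cite{survey}.

Building on \cite{ZLH}, Wu \cite{Wu} solved this problem for $r=\ell=2$. Apart
from a few short lengths, the optimum over $\F_q$ is the larger of $2n-q-3$ and
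$n-2+\lceil n/4\rceil$. The first term has been extended to all $r$ and $\ell$
\cite{LW,WuIM}, but it says nothing once $q$ is large. The second term
describes an obstruction that no choice of field can remove. This paper
determines the size of that obstruction for every fixed $\ell$ and growing
$r$.

We use the notation of \cite{Wu}. Let $n>r\ge2$ and $\ell\ge2$, and write
$[n]=\{1,\dots,n\}$. An $(n,n-r,\ell)$ MDS array code $\mathcal C$ over $\F_q$
is the kernel of a matrix
\[
H=[\,H_1\ \cdots\ H_n\,],\qquad H_i\in\F_q^{r\ell\times\ell},
\]
in which any $r$ of the blocks form an invertible matrix. A \emph{repair
matrix} for node $j$ is a matrix $M\in\F_q^{\ell\times r\ell}$ with $MH_j$
invertible. When $M$ is used, helper $i$ sends $\rank(MH_i)$ symbols. The
\emph{bandwidth} and the \emph{load} of $M$ are
\[
\BW_j(M):=\sum_{i\ne j}\rank(MH_i)
\qquad\text{and}\qquad
\max_{i\ne j}\rank(MH_i).
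\]
We say that $\mathcal C$ has \emph{load at most $b$} if every node has a repair
matrix of load at most $b$. This per-helper constraint is the one used to
define $\epsilon$-MSR codes \cite{RTGE}. We also put
$\beta(\mathcal C):=\max_j\min_M\BW_j(M)$.

Two extremal quantities are studied, both optimized over all finite fields:
\begin{itemize}
\item $N(r,\ell,b)$, the largest length of an $(n,n-r,\ell)$ MDS array code of
load at most $b$ (set to $r$ if there is no such code);
\item $\beta_{\opt}^{(n,r,\ell)}$, the least value of $\beta(\mathcal C)$ over
all $(n,n-r,\ell)$ MDS array codes.
\end{itemize}

\begin{theorem}[Main Result I]\label{thm:main-1}
Let $r\ge2$ and $1\le b<\ell$.
\begin{enumerate}[label=(\alph*)]
\item One has $N(r,\ell,b)\le\binom{r\ell}{b+1}\big/\binom{\ell}{b+1}$.
\item For $b=\ell-1$ equality holds, and it is attained in every
characteristic:
\[
N(r,\ell,\ell-1)=\binom{r\ell}{\ell}.
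\]
In particular, $N(r,2,1)=r(2r-1)$.
\item Put $m=\binom{\ell}{b}$ and $\kappa=2^{m+1}(\ell+m)$. If $r\ge\kappa^2$,
then over every sufficiently large finite field there is an MDS array code of
redundancy $r$, sub-packetization $\ell$, load at most $b$ and length at least
$(r/\kappa)^{b+1}$.
\end{enumerate}
Hence $N(r,\ell,b)=\Theta_\ell(r^{b+1})$ as $r\to\infty$.
\end{theorem}

\begin{theorem}[Main Result II]\label{thm:main-2}
Let $\ell\ge2$ and $n>r\ge3\ell^2$. Then
\[
n-r-\ell+1+\frac{\ell}{8r^2}\,n
\;\le\;\beta_{\opt}^{(n,r,\ell)}\;\le\;
n-1+\frac{9\ell^3}{r^2}\,n.
\]
Hence $\beta_{\opt}^{(n,r,\ell)}=n+\Theta_\ell(n/r^2)$ for $n\ge16r^3$.
For $\ell=2$ and $n>r\ge4$, one has more precisely
\[
n-r-1+\frac{n}{r(2r-1)}
\;\le\;\beta_{\opt}^{(n,r,2)}\;\le\;
n-2+\left\lceil\frac{2n}{(r-2)(r-3)}\right\rceil .
\]
\end{theorem}

Both theorems have a visible first case in \cite{Wu}. One of the exceptional
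values found there is bandwidth $5$ at length $6$. It is the case $r=\ell=2$ of
Theorem~\ref{thm:main-1}(b). The term $\lceil n/4\rceil$ of \cite{Wu} arises
because the nodes are split into four classes. All nodes of a class share one
repair subspace, which misses the node subspaces of that class and meets all
the others. We take this idea, together with the subspace language of
\cite{LW} in which it is expressed, and ask how many classes there can be for
general $r$. Theorem~\ref{thm:main-2} says that the answer is quadratic in
$r$.

We now compare with earlier work. Rawat, Tamo, Guruswami and Efremenko
\cite{RTGE} proved the length bound $(r\ell)^{b+1}$, stated for
$b=(1+\epsilon)\ell/r$. Theorem~\ref{thm:main-1}(a) refines it by the exterior
algebra argument of Lov\'asz \cite{Lovasz}, and for $b=\ell-1$ it is his
two-families theorem for subspaces. That part is short. The main content of
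this paper is that such bounds, whose proofs make no use of the MDS property,
can be reached by MDS codes.

The closest constructions known to us are the Reed--Solomon repair schemes of
Guruswami and Wootters \cite{GW} and Dau and Milenkovic \cite{DM}. They have
length $q^\ell$, redundancy $q^{\ell-b}$ and load $b$, so their length is
$r^{\ell/(\ell-b)}$. This exponent is smaller than $b+1$ unless $b=\ell-1$, and
for $b=1$ it tends to $1$ as $\ell$ grows. For $b=\ell-1$ their length is
$r^\ell$, against the optimum $\binom{r\ell}{\ell}\sim(\ell^\ell/\ell!)\,r^\ell$.
For long codes, the small sub-packetization constructions that we know, such
as those of \cite{RSR,GR}, divide the nodes into $O(r)$ classes. The term of
order $n/r$ that results is replaced by $n/r^2$ in Theorem~\ref{thm:main-2}.
The recent preprint \cite{ZLH26} approaches the trade-off through
mixed-alphabet codes; we have not compared our bounds with it in detail.

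Our results concern the field-independent part of the problem. Except in
Theorem~\ref{thm:main-1}(b), they determine orders of magnitude and not
constants. The constructions in the body of the paper make generic choices and
need large fields. The appendix gives an explicit family of load one over small
fields.

The plan is as follows. Section~\ref{sec:prelim} puts the subspace
reformulation in dual form and proves two lemmas that produce MDS codes from
weaker data. Section~\ref{sec:lb} contains the converse bounds.
Section~\ref{sec:short} constructs codes of small load, whose length is
polynomial in $r$. Section~\ref{sec:long} constructs codes of arbitrary length.
The pieces are put together in Section~\ref{sec:mainproof}.

\section{The Dual Subspace Reformulation of Linear Exact Repair}\label{sec:prelim}

In \cite{LW,Wu}, node $i$ is represented by the column space
$\mathcal H_i\le\F_q^{r\ell}$ of $H_i$, and a repair matrix $M$ by its kernel
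$W$. Helper $i$ then sends $\ell-\dim(W\cap\mathcal H_i)$ symbols. We work with
the annihilators of these subspaces, because this allows the ambient space to
be enlarged afterwards.

A \emph{check system} of length $n$ is a finite-dimensional $\F_q$-space $D$
together with linear maps $\eps_1,\dots,\eps_n\colon D\to\F_q^\ell$. We call it
\emph{$r$-separating} if
\[
\bigcap_{i\in I}\ker\eps_i=\{0\}
\qquad\text{for every }I\subseteq[n]\text{ with }|I|=r.
\]
This forces $\dim D\le r\ell$. A \emph{repair space} for node $j$ is a subspace
$P\le D$ that $\eps_j$ maps bijectively onto $\F_q^\ell$. An MDS array code
gives an $r$-separating system, with $D$ the space of row vectors of length
$r\ell$ and $\eps_i(y)=yH_i$. In that system $\ker\eps_i=\mathcal H_i^\perp$,
and the row space $W^\perp$ of a repair matrix is a repair space.

The first lemma is a converse in which $\dim D$ need not equal $r\ell$. Put
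\[
q_0:=r\ell\left(\binom nr+n\right).
\]
We use repeatedly that a non-zero polynomial over $\F_q$ of total degree less
than $q$ is non-zero at some $\F_q$-point.

\begin{lemma}\label{lem:completion}
Let $(D,\eps_1,\dots,\eps_n)$ be an $r$-separating check system over $\F_q$
with $n>r$, and let $P_j$ be a repair space for node $j$, for each $j\in[n]$.
Assume that $\dim D=r\ell$ or that $q>q_0$. Then there is an $(n,n-r,\ell)$ MDS
array code over $\F_q$ with repair matrices $M_1,\dots,M_n$ such that
\[
\rank(M_jH_i)=\dim\eps_i(P_j)\qquad(i,j\in[n]).
\]
\end{lemma}

\begin{proof}
Let $\delta=\dim D$ and fix a basis of $D$. Let $G_i$ be the
$\delta\times\ell$ matrix whose rows are the images of the basis vectors under
$\eps_i$. For each $r$-subset $I$, the matrix $[G_i]_{i\in I}$ has independent
rows. If $\delta=r\ell$, take $H_i=G_i$.

Otherwise, append $r\ell-\delta$ rows of indeterminates to
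$[G_1\cdots G_n]$ and call the result $H$. Independent rows can be extended to
a basis, so each determinant $\det[H_i]_{i\in I}$ is a non-zero polynomial of
degree at most $r\ell$. The product of these $\binom nr$ determinants has
degree less than $q$, so some specialization of $H$ is MDS.

Finally, let the rows of $M_j$ be the coordinate vectors of a basis of $P_j$,
padded with zeros. The row space of $M_jH_i$ is then $\eps_i(P_j)$.
\end{proof}

The second lemma reduces separation to a combinatorial condition. Suppose that
$D=\bigoplus_{a\in\mathcal A}D_a$, and that a linear subspace
\[
\mathcal L_{i,a}\le\Hom(D_a,\F_q^\ell)
\]
is given for each $i\in[n]$ and $a\in\mathcal A$. A linear map
$\eps_i\colon D\to\F_q^\ell$ is \emph{admissible} for node $i$ if its
restriction to each $D_a$ lies in $\mathcal L_{i,a}$.

\begin{lemma}\label{lem:assignment}
Let $n>r$ and $q>q_0$, and let $P_1,\dots,P_n$ be $\ell$-dimensional subspaces
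of $D$. Assume the following.
\begin{enumerate}[label=(\roman*)]
\item For each $j$, some map admissible for node $j$ is injective on $P_j$.
\item Every $r$-subset $I\subseteq[n]$ contains pairwise disjoint sets $I_a$
$(a\in\mathcal A)$ for which there are maps $\varphi_i\in\mathcal L_{i,a}$
$(i\in I_a)$ with $\bigcap_{i\in I_a}\ker\varphi_i=\{0\}$.
\end{enumerate}
Then there are admissible maps $\eps_1,\dots,\eps_n$, and an $(n,n-r,\ell)$ MDS
array code over $\F_q$ with repair matrices $M_1,\dots,M_n$, such that
$\rank(M_jH_i)=\dim\eps_i(P_j)$ for all $i,j$.
\end{lemma}

\begin{proof}
The admissible tuples $(\eps_1,\dots,\eps_n)$ form a vector space
$\mathcal L$. By (i), the determinant of $\eps_j|_{P_j}$ is a non-zero
polynomial on $\mathcal L$ of degree $\ell$.

Fix an $r$-subset $I$. For $i\in I_a$, let $\eps_i$ equal $\varphi_i$ on $D_a$
and vanish on the other summands. Let all remaining $\eps_i$ be zero. This
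tuple is admissible, and $(\eps_i)_{i\in I}$ is injective on $D$. So some minor
of order $\dim D\le r\ell$ of the map $(\eps_i)_{i\in I}$ is a non-zero
polynomial on $\mathcal L$.

The product of these $n+\binom nr$ polynomials has degree at most $q_0$. At a
point where it is non-zero, the system is $r$-separating and each $P_j$ is a
repair space for node $j$. Now apply Lemma~\ref{lem:completion}.
\end{proof}

\section{The Field-Independent Bounds}\label{sec:lb}

Throughout this section, $\mathcal C$ is an $(n,n-r,\ell)$ MDS array code over
any field, $M_j$ is a repair matrix for node $j$, and
\[
\rho_{ji}:=\rank(M_jH_i).
\]
For a real number $x$, write $x_+=\max\{x,0\}$. Both bounds come from one
inequality, a weighted form of the skew version of the argument in
\cite{Lovasz}.

\begin{lemma}\label{lem:exterior}
For every $s\in[\ell]$ and every total order $\prec$ on $[n]$,
\[
\sum_{j=1}^n\Biggl(\binom\ell s-\sum_{i\prec j}\binom{\rho_{ji}}s\Biggr)_+
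\le\binom{r\ell}s .
\]
\end{lemma}

\begin{proof}
Let $C_s(A)$ be the matrix of $s\times s$ minors of $A$. Recall that
$C_s(AB)=C_s(A)C_s(B)$ and that $C_s(A)$ has rank $\binom{\rank A}{s}$. Let
$Y_j$ be the space of row vectors $y$ of length $\binom\ell s$ with
\[
y\,C_s(M_jH_i)=0\qquad\text{for all }i\prec j.
\]
Its dimension is at least the $j$-th summand in the statement. It suffices to
show that the map $(y_j)_j\mapsto\sum_jy_jC_s(M_j)$ is injective on
$\bigoplus_jY_j$.

Suppose that the sum vanishes, and let $i$ be the first index with $y_i\ne0$.
Multiply on the right by $C_s(H_i)$. The terms with $i\prec j$ disappear, which
leaves $y_iC_s(M_iH_i)=0$. This is impossible because $M_iH_i$ is invertible.
\end{proof}

\subsection{The Length Bound}

\begin{proposition}\label{prop:length}
If $\mathcal C$ has load at most $b$, where $1\le b<\ell$, then
\[
n\le\binom{r\ell}{b+1}\Big/\binom{\ell}{b+1}\le(er)^{b+1}.
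\]
\end{proposition}

\begin{proof}
Choose each $M_j$ with load at most $b$, and take $s=b+1$ in
Lemma~\ref{lem:exterior}. Every inner sum is zero, which gives the first
inequality. The second follows from $\binom{r\ell}s\le(er\ell/s)^s$ and
$\binom\ell s\ge(\ell/s)^s$.
\end{proof}

\begin{remark}
A linear $\epsilon$-MSR code has load at most $(1+\epsilon)\ell/r$. For fixed
$r$ and $0<\epsilon<r-1$, Proposition~\ref{prop:length} therefore gives
$\ell=\Omega(\log n)$. This matches the order of the construction in
\cite{RTGE}, whereas the bound $(r\ell)^{b+1}$ gives only
$\ell\log\ell=\Omega(\log n)$.
\end{remark}

\subsection{The Repair Bandwidth Lower Bound}

We average Lemma~\ref{lem:exterior} over a random order, as in the Caro--Wei
proof of Tur\'an's theorem.

\begin{proposition}\label{prop:bw-lb}
One has
\[
\beta(\mathcal C)\ge n-r-\ell+1+\frac{(\ell-1)^2}{2r(r\ell-1)}\,n.
\]
If $\ell=2$, then $\beta(\mathcal C)\ge n-r-1+\dfrac{n}{r(2r-1)}$.
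\end{proposition}

\begin{proof}
Choose each $M_j$ with $\BW_j(M_j)\le\beta(\mathcal C)$. Since $M_j\neq0$ and
any $r$ blocks of $H$ form an invertible matrix, at most $r-1$ of the numbers
$\rho_{ji}$ are zero. Hence
\[
\BW_j(M_j)\ge n-r+\sum_{i\ne j}(\rho_{ji}-1)_+ .
\]
Put
\[
X:=\frac{\beta(\mathcal C)-n+r}{\ell-1}\ge0,
\qquad
w_{ji}:=\binom{\rho_{ji}}2\Big/\binom\ell2 .
\]
As $\rho_{ji}\le\ell$, we have $w_{ji}\le(\rho_{ji}-1)_+/(\ell-1)$. Thus
$\sum_{i\ne j}w_{ji}\le X$ for every $j$.

Order the nodes by independent uniform variables $\tau_i\in[0,1]$. Given
$\tau_j$, the expectation of $\sum_{i\prec j}w_{ji}$ is at most $\tau_jX$. By
Jensen's inequality,
\begin{equation}\label{eq:expect}
\mathbb E\Bigl(1-\sum_{i\prec j}w_{ji}\Bigr)_+
\ge\int_0^1\bigl(1-\tau(X+1)\bigr)_+\,d\tau=\frac1{2(X+1)} .
\end{equation}
Take $s=2$ in Lemma~\ref{lem:exterior}, divide by $\binom\ell2$, and take
expectations. This gives
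\[
\frac n{2(X+1)}\le\frac{r(r\ell-1)}{\ell-1},
\]
which rearranges to the first claim.

If $\ell=2$, each $w_{ji}$ is $0$ or $1$. The left side of \eqref{eq:expect} is
then the probability that $j$ precedes all $i\ne j$ with $w_{ji}=1$, and this
is at least $1/(X+1)$. So $n/(X+1)\le r(2r-1)$, which is the second claim.
\end{proof}

\section{The Short-Length Regime}\label{sec:short}

\subsection{Load $\ell-1$}

Without the MDS condition, the length $\binom{r\ell}{\ell}$ is reached by
taking all coordinate $\ell$-spaces as node subspaces. We deform this
configuration until any $r$ node subspaces are independent. Configurations of
this determinantal kind are classical. For $r=\ell=2$ we obtain Schl\"afli's
double-six of lines, and for $\ell=2$ the double-$N$ configurations of Room
\cite{Room}. What has to be proved here is the MDS property.

Fix a prime $p$. In this subsection we work over the algebraic closure of
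$\F_p$. Let $U$ and $U'$ be vector spaces with
\[
\dim U=\ell+1,\qquad\dim U'=h:=(r-1)\ell+1.
\]
Let $\Sigma\subseteq\PP(U\otimes U')$ be the Segre variety of rank-one tensors.
It is smooth and irreducible, of dimension $r\ell$ and degree
$\binom{r\ell}{\ell}$ \cite[Lecture~18]{Harris}. The cone over its tangent
space at $u\otimes v$ is $U\otimes v+u\otimes U'$.

Let $\mathcal G$ be the Grassmannian of subspaces $Z\le U\otimes U'$ of
codimension $r\ell$. These subspaces have dimension $z:=\ell(h-1)+1\ge r$, and
$\dim\mathcal G=r\ell z$. For $Z\in\mathcal G$ and a non-zero tensor
$x=u\otimes v\in Z$, put $D:=(U\otimes U')/Z$ and
\[
P(x):=\text{the image of }U\otimes v\text{ in }D,
\qquad
Q(x):=\text{the image of }u\otimes U'\text{ in }D.
\]
Call $Z$ \emph{transversal} if $\PP(Z)\cap\Sigma$ consists of exactly
$\binom{r\ell}{\ell}$ points, and each of them satisfies
\begin{equation}\label{eq:transversal}
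Z\cap(U\otimes v+u\otimes U')=\langle u\otimes v\rangle .
\end{equation}
By Bertini's theorem for hyperplane sections, which is valid in every
characteristic \cite[Theorem~II.8.18]{Hartshorne}, all members of a non-empty
open subset of $\mathcal G$ are transversal.

\begin{lemma}\label{lem:segre-incidence}
Let $Z$ be transversal, and let $x=u\otimes v$ and $x'=u'\otimes v'$ represent
distinct points of $\PP(Z)\cap\Sigma$.
\begin{enumerate}[label=(\alph*)]
\item One has $\dim P(x)=\ell$ and $D=P(x)\oplus Q(x)$.
\item The vectors $u$ and $u'$ are not proportional, and
$P(x')\cap Q(x)\ne\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:transversal}, the space
\[
(U\otimes v+u\otimes U')/\langle x\rangle
=(U\otimes v)/\langle x\rangle\ \oplus\ (u\otimes U')/\langle x\rangle
\]
embeds in $D$. Both have dimension $r\ell$, which proves (a).

If $u'$ were proportional to $u$, then $x'\in Z\cap(u\otimes U')=\langle
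x\rangle$, a contradiction. Now the tensor $u\otimes v'$ lies in both
$U\otimes v'$ and $u\otimes U'$. It is not in $Z$, because
$Z\cap(U\otimes v')=\langle u'\otimes v'\rangle$. Its image in $D$ is therefore
a non-zero element of $P(x')\cap Q(x)$.
\end{proof}

\begin{lemma}\label{lem:segre-mds}
There is a transversal $Z\in\mathcal G$ such that
$Q(x_1)\cap\dots\cap Q(x_r)=\{0\}$ for any $r$ distinct points
$x_1,\dots,x_r$ of $\PP(Z)\cap\Sigma$.
\end{lemma}

\begin{proof}
For $s\in[r]$, let $J_s$ be the variety of tuples $(x_1,\dots,x_s,Z)$ in which
$x_i=u_i\otimes v_i$ are linearly independent points of $\Sigma$ and
$Z\in\mathcal G$ contains all of them. It is a Grassmann bundle over a
non-empty open subset of $\Sigma^s$. Hence it is irreducible, and
\[
\dim J_s=sr\ell+r\ell(z-s)=\dim\mathcal G .
\]
Let $J_s^\circ\subseteq J_s$ be the open subset on which $v_1,\dots,v_s$ are
linearly independent. For $s=r$, we require in addition that the natural map
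\[
\Theta\colon\bigoplus_{i=1}^r(u_i\otimes U')/\langle x_i\rangle
\longrightarrow D^r/\{(y,\dots,y):y\in D\}
\]
be bijective. Both sides have dimension $r(r-1)\ell$, so this is also an open
condition. It holds if and only if $\dim Q(x_i)=h-1$ for all $i$ and
$\bigcap_iQ(x_i)=\{0\}$.

\smallskip\noindent\textbf{Step 1: each $J_s^\circ$ is non-empty.}
Choose linear forms $f_1,\dots,f_{r\ell}$ on $U$, any $\ell+1$ of them
independent. Choose linear forms $g_1,\dots,g_{r\ell}$ on $U'$, any $h$ of them
independent. Define a linear map $T$ on $U\otimes U'$ by
\[
T(u\otimes v):=\bigl(f_c(u)g_c(v)\bigr)_{c\in[r\ell]} .
\]
For an $\ell$-subset $S\subseteq[r\ell]$, let $u_S\ne0$ be a common zero of the
$f_c$ with $c\in S$, and let $v_S\ne0$ be a common zero of the $g_c$ with
$c\notin S$. Then $f_c(u_S)\ne0$ for $c\notin S$, and $g_c(v_S)\ne0$ for
$c\in S$. Consequently:
\begin{itemize}
\item $T(u_S\otimes v_S)=0$;
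\item $T(U\otimes v_S)$ is the space of all vectors supported on $S$;
\item $T(u_S\otimes U')$ is the space of all vectors supported outside $S$.
\end{itemize}
In particular $T$ is onto, so $Z_0:=\ker T$ belongs to $\mathcal G$.

Partition $[r\ell]$ into $\ell$-sets $S_1,\dots,S_r$, and put
$x_i=u_{S_i}\otimes v_{S_i}$. The vectors $(g_c(v_{S_i}))_c$ are non-zero and
have disjoint supports. So the $v_{S_i}$ are independent, and hence so are the
$x_i$. The spaces $Q(x_i)$ are identified by $T$ with the coordinate subspaces
on the complements of the $S_i$. They have dimension $h-1$ and zero
intersection. Thus $(x_1,\dots,x_s,Z_0)\in J_s^\circ$ for every $s\in[r]$.

\smallskip\noindent\textbf{Step 2: the choice of $Z$.}
By Step~1 and irreducibility, $\dim(J_s\setminus J_s^\circ)<\dim\mathcal G$.
So we can choose a transversal $Z$ that is outside the image of
$J_s\setminus J_s^\circ$ in $\mathcal G$ for every $s\in[r]$.

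We claim that $(x_1,\dots,x_s,Z)\in J_s^\circ$ for any $s\le r$ distinct points
$x_1,\dots,x_s$ of $\PP(Z)\cap\Sigma$. By the choice of $Z$, it is enough to
show that these points are linearly independent. We use induction on $s$, the
case $s=1$ being clear. By the induction hypothesis, $v_1,\dots,v_{s-1}$ are
independent. By Lemma~\ref{lem:segre-incidence}(b), no two of
$u_1,\dots,u_{s-1}$ are proportional. Hence a combination
$\sum_{i<s}c_i\,u_i\otimes v_i$ with two or more non-zero coefficients has rank
at least two. So $x_s$ is not in the span of $x_1,\dots,x_{s-1}$, and the claim
follows. The case $s=r$ of the claim gives the lemma.
\end{proof}

\begin{proposition}\label{prop:segre}
For every prime $p$, there is a finite field of characteristic $p$ over which
there is an MDS array code of length $\binom{r\ell}{\ell}$, redundancy $r$,
sub-packetization $\ell$ and load at most $\ell-1$.
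\end{proposition}

\begin{proof}
Take $Z$ from Lemma~\ref{lem:segre-mds}, and let $x_1,\dots,x_n$ be the points
of $\PP(Z)\cap\Sigma$, where $n=\binom{r\ell}{\ell}$. The subspace $Z$ and
these finitely many points are defined over some finite field $\F_q$, and we
work over that field. Let $\eps_i\colon D\to D/Q(x_i)\cong\F_q^\ell$ be the
quotient map.

This check system is $r$-separating by Lemma~\ref{lem:segre-mds}, and
$\dim D=r\ell$. By Lemma~\ref{lem:segre-incidence}, $P(x_j)$ is a repair space
for node $j$, and $\dim\eps_i(P(x_j))\le\ell-1$ for $i\ne j$. Apply
Lemma~\ref{lem:completion}.
\end{proof}

\subsection{Arbitrary Load}

For general $b$ we start from the polynomial set system of Kautz and Singleton
\cite{KS}. Fix $1\le b<\ell$ and a prime $p\ge\ell$, and regard $[\ell]$ as a
subset of $\F_p$. The nodes will be the elements of
\[
\mathcal F:=\{f\in\F_p[x]:\deg f\le b\},\qquad|\mathcal F|=p^{b+1}.
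\]
The prime $p$ is only a combinatorial parameter and is unrelated to the field
$\F_q$ of the code. Two distinct members of $\mathcal F$ agree on at most $b$
points of $[\ell]$. We say that they \emph{collide} if they agree on exactly
$b$ points.

In the construction, helper $f$ sends one symbol for each point at which it
agrees with the failed node $g$. It also sends one extra symbol, whose purpose
is to make the system $r$-separating. The next lemma lets us switch off the
extra symbol whenever $f$ and $g$ collide. Put
\[
m:=\binom\ell b,\qquad d:=2^m .
\]

\begin{lemma}\label{lem:labels}
For all sufficiently large $q$, there are a $d$-dimensional $\F_q$-space $Y$,
non-zero vectors $\phi_f\in Y$, and functionals $G_f\in Y^*$
$(f\in\mathcal F)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $f$ and $g$ collide, then $G_f(\phi_g)=0$.
\item Every subset of $\mathcal F$ of size at least $dmp$ contains $d$ members
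$f$ whose functionals $G_f$ form a basis of $Y^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Introduce a variable $T_B$ for each $b$-subset $B\subseteq[\ell]$, and let $Y$
be the space of multilinear polynomials in these $m$ variables. For each $B$
and each function $\pi\colon B\to\F_p$, we shall choose a label
$y_{B,\pi}\in\F_q$. Define
\[
\phi_g:=\prod_B\bigl(T_B-y_{B,g|_B}\bigr),
\qquad
G_f:=\text{evaluation at the point }\bigl(y_{B,f|_B}\bigr)_B .
\]
If $f|_B=g|_B$ for some $B$, then a factor of $G_f(\phi_g)$ vanishes. So (a)
holds for any labels.

Let $f_1,\dots,f_d$ be distinct and pairwise non-colliding. The labels that
occur in $G_{f_1},\dots,G_{f_d}$ are then $dm$ different labels. The
determinant of these functionals is a non-zero polynomial in them, because it
does not vanish when the $d$ evaluation points are those of $\{0,1\}^m$. There
are finitely many such $d$-tuples. For large $q$ we can therefore choose the
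labels so that all these determinants are non-zero.

Finally, each restriction $f|_B$ is shared by exactly $p$ members of
$\mathcal F$. So each $f$ collides with at most $m(p-1)$ others. From $dmp$
polynomials we can thus pick $d$ pairwise non-colliding ones greedily, which
proves (b).
\end{proof}

\begin{proposition}\label{prop:design}
Let $p\ge\ell$ be a prime with $d(\ell+m)p\le r<p^{b+1}$. Over every
sufficiently large field $\F_q$, there is an MDS array code of length
$p^{b+1}$, redundancy $r$, sub-packetization $\ell$ and load at most $b$.
\end{proposition}

\begin{proof}
Take $Y$, $\phi_f$ and $G_f$ from Lemma~\ref{lem:labels}. Let
$\mathcal A=[\ell]\times\F_p$, and let each $D_a$ be a copy of $Y$. Write
$e_1,\dots,e_\ell$ for the standard basis of $\F_q^\ell$. For $f\in\mathcal F$
and $a=(u,c)\in\mathcal A$, put
\[
\mathcal L_{f,a}:=
\begin{cases}
\{\,\xi\mapsto\mu(\xi)\,e_u:\mu\in Y^*\,\},&c=f(u),\\
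\{\,\xi\mapsto\lambda\,G_f(\xi)\,e_1:\lambda\in\F_q\,\},&c\ne f(u).
\end{cases}
\]
Let $P_g$ be spanned by the $\ell$ copies of $\phi_g$ in the summands
$D_{(u,g(u))}$, $u\in[\ell]$.

We check the hypotheses of Lemma~\ref{lem:assignment}. Since $\phi_g\ne0$, a
map admissible for node $g$ can send the $u$-th copy of $\phi_g$ to $e_u$ for
every $u$. This is (i).

For (ii), let $I$ be a set of $r$ nodes, and treat the $\ell p$ indices
$a\in\mathcal A$ one after another. For each $a$, choose $d$ unused nodes of
$I$ whose functionals $G_f$ form a basis, and call this set $I_a$. This is
possible by Lemma~\ref{lem:labels}(b), since at least $r-d\ell p\ge dmp$ nodes
are unused at every stage. In both cases of its definition,
$\mathcal L_{f,a}$ contains a map with kernel $\ker G_f$. So (ii) holds.

It remains to bound $\dim\eps_f(P_g)$ for $f\ne g$ and any admissible $\eps_f$.
Let $J=\{u\in[\ell]:f(u)=g(u)\}$. By the definition of $\mathcal L_{f,a}$,
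\[
\eps_f(P_g)\subseteq\Span\{e_u:u\in J\}+\Span\{G_f(\phi_g)\,e_1\}.
\]
If $|J|<b$, the right side has dimension at most $b$. If $|J|=b$, then $f$ and
$g$ collide, so $G_f(\phi_g)=0$ and the dimension is again at most $b$.
\end{proof}

\section{The Long-Length Regime}\label{sec:long}

To reach arbitrary lengths, we follow \cite{Wu} and let a whole class of nodes
share one repair space. The system of Proposition~\ref{prop:design} cannot be
used for this. If a class has $r$ or more nodes, then that class must be able
to detect every non-zero element of $D$ by itself, and a single functional
$G_f$ cannot do so. We therefore replace $G_f$ by an $\ell$-tuple of forms on
the plane.

An \emph{$(R,t,\ell)$-configuration} over $\F_q$ consists of $R$ distinct lines
and $t$ distinct points of the projective plane over $\F_q$, such that each of
the points lies on exactly $\ell$ of the lines. Fix such a configuration. We
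regard its lines as two-dimensional subspaces $\Lambda_a\le\F_q^3$
$(a\in[R])$, and we fix representatives $x_1,\dots,x_t\in\F_q^3$ of its points.

Let $S_a$ be the space of homogeneous polynomials of degree $\ell-1$ on
$\Lambda_a$. It has dimension $\ell$. Put
\[
D_a:=S_a^*,\qquad D:=\bigoplus_{a\in[R]}D_a .
\]
A vector $x\in\Lambda_a$ defines an evaluation functional $\ev_{a,x}\in D_a$,
which is non-zero if $x\ne0$.

For $c\in[t]$, number the lines through $x_c$ as $a(c,1),\dots,a(c,\ell)$, and
let $l_{c,1},\dots,l_{c,\ell}$ be linear forms on $\F_q^3$ defining them. Put
\[
\Psi_{c,u}:=\prod_{v\ne u}l_{c,v}\quad(u\in[\ell]),
\qquad
P_c:=\Span\{\ev_{a(c,u),x_c}:u\in[\ell]\}\le D .
\]
If $x_c\notin\Lambda_a$, define
\[
\psi_{c,a}\colon D_a\to\F_q^\ell,\qquad
\xi\mapsto\bigl(\xi(\Psi_{c,u}|_{\Lambda_a})\bigr)_{u\in[\ell]} .
\]
For a node $i$ of class $c$, the spaces of admissible maps are
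\[
\mathcal L_{i,a}:=
\begin{cases}
\{\,\xi\mapsto\xi(g)\,e_u:g\in S_a\,\},&a=a(c,u),\\
\{\,\lambda\,\psi_{c,a}:\lambda\in\F_q\,\},&x_c\notin\Lambda_a .
\end{cases}
\]

\begin{lemma}\label{lem:plane-template}
Let $i$ be a node of class $c$.
\begin{enumerate}[label=(\alph*)]
\item If $x_c\notin\Lambda_a$, then $\psi_{c,a}$ is injective.
\item Some map admissible for node $i$ is injective on $P_c$.
\item If $c'\ne c$, then every map $\eps_i$ admissible for node $i$ satisfies
$\dim\eps_i(P_{c'})\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}[label=(\alph*)]
\item The $\ell$ lines through $x_c$ meet $\Lambda_a$ in $\ell$ distinct
projective points. The form $\Psi_{c,u}$ is non-zero at the $u$-th of these
points and vanishes at the others. So the restrictions of
$\Psi_{c,1},\dots,\Psi_{c,\ell}$ to $\Lambda_a$ are a basis of $S_a$.

\item On each $D_{a(c,u)}$, choose $g$ with $g(x_c)\ne0$. The $u$-th generator
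of $P_c$ is then sent to a non-zero multiple of $e_u$.

\item Let $y=(\Psi_{c,u}(x_{c'}))_{u\in[\ell]}$. Consider a generator
$\ev_{a,x_{c'}}$ of $P_{c'}$. If $x_c\notin\Lambda_a$, its image under $\eps_i$
is a multiple of $y$. This settles the case in which no line of the
configuration contains both points.

Otherwise, there is exactly one such line, say $a(c,u)$. The generator
belonging to it is sent to a multiple of $e_u$. Moreover
$l_{c,u}(x_{c'})=0$, so $\Psi_{c,v}(x_{c'})=0$ for all $v\ne u$. Hence $y$ is
also a multiple of $e_u$, and $\eps_i(P_{c'})\subseteq\langle e_u\rangle$.
\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{prop:long}
Let $n>r\ge R+\ell(\ell-1)$ and $q>q_0$. If there is an
$(R,t,\ell)$-configuration over $\F_q$, then there is an $(n,n-r,\ell)$ MDS
array code $\mathcal C$ over $\F_q$ with
\[
\beta(\mathcal C)\le n-1+(\ell-1)\left(\left\lceil\frac nt\right\rceil-1\right).
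\]
\end{proposition}

\begin{proof}
Distribute the nodes among the $t$ classes, at most $\lceil n/t\rceil$ to a
class. Give every node of class $c$ the subspace $P_c$. Hypothesis (i) of
Lemma~\ref{lem:assignment} is Lemma~\ref{lem:plane-template}(b).

For hypothesis (ii), let $I$ be a set of $r$ nodes. Say that a node of class
$c$ \emph{lies on} the line $a$ if $x_c\in\Lambda_a$. Treat the lines one after
another, as follows.
\begin{itemize}
\item If some unused node of $I$ does not lie on $a$, let $I_a$ consist of that
node alone. Its space $\mathcal L_{i,a}$ contains an injective map, by
Lemma~\ref{lem:plane-template}(a).
\item If all unused nodes lie on $a$, call $a$ \emph{exceptional}, and let
$I_a$ consist of $\ell$ unused nodes. Let the polynomials $g$ chosen for these
nodes run through a basis of $S_a$. The resulting maps have no common non-zero
kernel vector.
\end{itemize}
We show that the nodes never run out. Suppose that we are about to treat a
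line, and that $w\le\ell$ of the earlier lines were exceptional. At most
$R-1+w(\ell-1)$ nodes have been used, so at least
\[
1+(\ell-w)(\ell-1)\ge1
\]
remain. All of them lie on the $w$ earlier exceptional lines. If the present
line is exceptional too, then a point of the configuration lies on $w+1$ lines,
so $w+1\le\ell$. In that case at least $\ell$ nodes remain, as required, and
the number of exceptional lines stays at most $\ell$. This proves (ii).

Lemma~\ref{lem:assignment} now provides the code. By
Lemma~\ref{lem:plane-template}(c), a helper outside the class of the failed
node sends at most one symbol. Each of the at most $\lceil n/t\rceil-1$ helpers
inside the class sends at most $\ell$ symbols.
\end{proof}

Two families of configurations will be enough.

\begin{corollary}\label{cor:long}
Let $n>r$.
\begin{enumerate}[label=(\alph*)]
\item If $p$ is a prime with $\ell\le p\le r/\ell-\ell+1$, then
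\[
\beta_{\opt}^{(n,r,\ell)}\le n-1+(\ell-1)\frac n{p^2}.
\]
\item If $r\ge4$, then
$\beta_{\opt}^{(n,r,2)}\le n-2+\bigl\lceil n/\binom{r-2}2\bigr\rceil$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), let $q>q_0$ be a power of $p$. Take the $p^2$ points of the affine
plane over $\F_p$ and the $\ell p$ lines of that plane with slopes
$0,1,\dots,\ell-1$. This is an $(\ell p,p^2,\ell)$-configuration over $\F_q$,
and $\ell p+\ell(\ell-1)\le r$.

For (b), let $q>q_0$ be any prime power. Take $r-2$ lines, no three of them
concurrent, and their $\binom{r-2}2$ points of intersection. In both cases
apply Proposition~\ref{prop:long}.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:mainproof}

We use Bertrand's postulate in the following form: for every real $x\ge2$,
there is a prime in $(x/2,x]$.

\begin{proof}[Proof of Theorem~\ref{thm:main-1}]
Part (a) is Proposition~\ref{prop:length}. For $b=\ell-1$ the bound equals
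$\binom{r\ell}{\ell}$, and Proposition~\ref{prop:segre} attains it. This is
part (b).

For (c), recall that $\kappa=2d(\ell+m)$ with $d=2^m$. Choose a prime $p$ with
\[
\frac r\kappa<p\le\frac{2r}\kappa=\frac r{d(\ell+m)} .
\]
Since $r\ge\kappa^2$, we have $p>\kappa\ge\ell$ and
$p^{b+1}\ge p^2>r^2/\kappa^2\ge r$. Proposition~\ref{prop:design} therefore
gives a code of length $p^{b+1}>(r/\kappa)^{b+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-2}]
Since $\ell-1\ge\ell/2$, we have
\[
\frac{(\ell-1)^2}{2r(r\ell-1)}\ge\frac\ell{8r^2}.
\]
So the lower bound follows from Proposition~\ref{prop:bw-lb}.

For the upper bound, put $x=r/\ell-\ell+1$. The assumption $r\ge3\ell^2$ gives
$x>2\ell$ and $x>2r/(3\ell)$. Choose a prime $p\in(x/2,x]$. Then $p>\ell$ and
$p>r/(3\ell)$, so Corollary~\ref{cor:long}(a) gives
\[
\beta_{\opt}^{(n,r,\ell)}\le n-1+\frac{9\ell^3}{r^2}\,n .
\]
If $n\ge16r^3$, then $r+\ell\le2r\le\ell n/(16r^2)$. In that range
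$\beta_{\opt}^{(n,r,\ell)}-n$ lies between $\ell n/(16r^2)$ and
$9\ell^3n/r^2$.

Finally, the bounds for $\ell=2$ are the second claim of
Proposition~\ref{prop:bw-lb} and Corollary~\ref{cor:long}(b).
\end{proof}

\appendix
\section{Explicit Codes of Load One over Small Fields}

For $b=1$, quadratic length can be reached with Reed--Solomon codes. The scheme
below uses powers of the check polynomials of Guruswami and Wootters \cite{GW},
and for $\ell=2$ it is their scheme.

\begin{proposition}\label{prop:rs}
Let $q$ be a prime power and let $(\ell-1)(q-1)<r<q^2$. There is a
Reed--Solomon code over $\F_{q^\ell}$ of length $q^2$ and redundancy $r$ which,
as an array code over $\F_q$, has load at most one.
\end{proposition}

\begin{proof}
Write $\F_{q^\ell}=\F_q(\theta)$, and index the nodes by
$A:=\F_q+\F_q\theta$. Let $D$ be the space of polynomials over $\F_{q^\ell}$ of
degree less than $r$, and put $\eps_\alpha(g)=g(\alpha)$ for $\alpha\in A$.
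Over $\F_q$, this is an $r$-separating check system with $\dim D=r\ell$. The
corresponding code is the dual of a Reed--Solomon code evaluated on $A$. This
dual is again such a code, because $A$ is an additive group.

Put $X(z)=\theta^q-\theta z^{q-1}$ and $Y(z)=z^{q-1}-1$, and define
\[
g_u:=X^uY^{\ell-1-u}\in D\qquad(0\le u<\ell).
\]
The values $g_u(0)=\pm\theta^{qu}$ form an $\F_q$-basis of $\F_{q^\ell}$, since
$\theta^q$ also generates that field. For a non-zero element $z=x+y\theta$ of
$A$, one computes
\[
zX(z)=(\theta^q-\theta)x,\qquad zY(z)=(\theta^q-\theta)y .
\]
Hence
\[
g_u(z)=\left(\frac{\theta^q-\theta}z\right)^{\ell-1}x^uy^{\ell-1-u},
\]
and these $\ell$ values span at most one dimension over $\F_q$. So the
$\F_q$-span of the polynomials $g_u(z-\alpha)$ is a repair space for node
$\alpha$, and its image at every other node has dimension at most one. Apply
Lemma~\ref{lem:completion}.
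\end{proof}

\begin{remark}
The counting argument of \cite{GW,WuIM} shows that the field in
Proposition~\ref{prop:rs} cannot be much smaller. Each non-zero element of a
repair space is killed by at most $r-1$ of the maps $\eps_i$. For load at most
one, this gives $(n-1)(q^{\ell-1}-1)\le(r-1)(q^\ell-1)$, and so
$n-1\le(r-1)(q+1)$. With $r=(\ell-1)(q-1)+1$, the codes above meet this bound
up to the factor $\ell-1$.
\end{remark}

\end{document}
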